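\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Wr}{Wr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Mehler Formula\\ for Wronskians of Hermite Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Kuznetsov and Yuan
[\textit{SIGMA} \textbf{22} (2026), 111, arXiv:2606.02405] that the quotient of
the bilinear generating function for Hermite Wronskians by the Mehler kernel is a
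polynomial. The Taylor coefficients of the quotient vanish from the required point
on because the $n$-th finite difference of a polynomial of degree $n$ depends only
on its leading coefficient. The same computation gives the convergence of the
series and one of the summation identities conjectured by Kuznetsov and Yuan.

\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 33C45; 26C05
\end{abstract}

\section{Introduction and main results}

The Hermite polynomials are defined by $H_0(x)=1$, $H_1(x)=2x$ and
\begin{equation}\label{H_recurrence}
H_n(x)=2xH_{n-1}(x)-2(n-1)H_{n-2}(x),\qquad n\geqslant 2.
\end{equation}
Mehler's formula \cite[formula~(18.18.28)]{NIST} evaluates their bilinear
generating function:
\begin{equation}\label{Mehler}
E(z,x,y):=\sum_{n\geqslant 0} z^n\frac{H_n(x)H_n(y)}{2^n n!}
=\frac{1}{\sqrt{1-z^2}}\exp\left(\frac{2xyz-z^2(x^2+y^2)}{1-z^2}\right),
\end{equation}
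where $|z|<1$ and $x,y\in\C$. Up to elementary factors, $E$ is the heat kernel of
the harmonic oscillator. This note is about the analogue of \eqref{Mehler} in which
$H_n$ is replaced by a Wronskian.

Our notation follows \cite{KY1}. Throughout, $l\geqslant 1$ and
$\bk=(k_1,\dots,k_l)$ is a fixed sequence of integers with
$1\leqslant k_1<\dots<k_l$. Writing
$\Wr[f_1,\dots,f_r]:=\det[\partial_x^{i-1}f_j]_{1\leqslant i,j\leqslant r}$, we put
\[
H_{\bk}:=\Wr[H_{k_1},\dots,H_{k_l}],\qquad
H_{\bk,m}:=\Wr[H_{k_1},\dots,H_{k_l},H_m],\qquad
\pi(s):=\prod_{j=1}^l (s-k_j).
\]
These Wronskians describe the potentials and the eigenfunctions of the rational
extensions of the harmonic oscillator. If $\bk$ is a \emph{Krein--Adler sequence},
meaning that it is made up of pairs of consecutive integers, then the $H_{\bk,m}$
with $m\notin\bk$ are the exceptional Hermite polynomials \cite{GGM2014}.

The counterpart of $E$ is the series
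\begin{equation}\label{def_Ek}
E_{\bk}(z,x,y):=\sum_{m\geqslant 0,\ m\notin\bk} z^m
\frac{H_{\bk,m}(x)H_{\bk,m}(y)}{2^{m+l}\,m!\,\pi(m)}.
\end{equation}
We give a new proof of the following result \cite[Theorem~1.1]{KY1}.

\begin{Theorem}[Kuznetsov and Yuan]\label{thm_main}
Let $\bk$ be any strictly increasing sequence of $l$ positive integers. The series
\eqref{def_Ek} converges for $|z|<1$ and $x,y\in\C$, and in this domain
\begin{equation}\label{eqn_main}
E_{\bk}(z,x,y)=E(z,x,y)\sum_{n=0}^{k_l+1}z^nQ_n^{\bk}(x,y)
\end{equation}
for some polynomials $Q^{\bk}_0(x,y),\dots,Q^{\bk}_{k_l+1}(x,y)$.
\end{Theorem}

Formula \eqref{eqn_main} was discovered by Pupasov-Maksimov \cite{Pupasov}, who
proved it for Krein--Adler sequences and suggested that this restriction is
unnecessary. The proof of the general case in \cite{KY1} is analytic. An induction
over Darboux transformations gives an integral representation of $E_{\bk}$. The
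integrals are evaluated in terms of the error function, which shows that $E_{\bk}/E$
is rational in~$z$, and an asymptotic analysis then excludes poles at $z=\pm1$.

A shorter route, and the shortest that we know of, is contained in a later paper of
Kuznetsov and Yuan \cite[Section~2]{KY2}. There the Wronskian is transformed by row
operations into a determinant depending on a parameter $s$, and this determinant is
evaluated at $s=k_1,\dots,k_l$ by further row operations and a Laplace expansion. A
partial fraction decomposition then expresses $E_{\bk}$ in terms of $E$ and the
single-index series $E_{(k_j)}$. This reduces Theorem~\ref{thm_main} to the case
$l=1$, which is quoted from \cite{KY1}, as is the convergence of the series. The
reduction also yields a formula for $Q_n^{\bk}$ in terms of smaller Wronskians,
which we do not rederive.

Our proof gives the following identity at no extra cost.

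\begin{Proposition}\label{prop_sum}
For every $\bk$ as in Theorem~\ref{thm_main} and all $x,y\in\C$,
\[
\sum_{n=0}^{k_l+1}Q_n^{\bk}(x,y)=H_{\bk}(x)H_{\bk}(y).
\]
\end{Proposition}

For Krein--Adler sequences this is due to Pupasov-Maksimov \cite{Pupasov}. For
general $\bk$ it is the first of the three identities in
\cite[Conjecture~1.6]{KY1}. We do not treat the other two.

The next section contains the proofs. The idea is to compute $E_{\bk}/E$ directly,
using the fact that $1/E$ is again a Mehler kernel, at imaginary arguments, times
$1-z^2$. The resulting Cauchy product involves the quantities
$\ii^{m-n}H_{n-m}(\ii x)H_{\bk,m}(x)$, $0\leqslant m\leqslant n$. These turn out
to be values of a polynomial in $m$ of low degree, so that the Cauchy product is a
finite difference. The device of multiplying two polynomials in the index and
dividing by $\pi(s)$ already appears in \cite[Lemma~1]{KY2}. What is new here is the
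factor $H_{n-m}(\ii x)$, which lets us choose polynomials that vanish at
$k_1,\dots,k_l$. As a result there are no residues to compute, no Wronskian
identities to prove, no separate case $l=1$ and no estimates. The only facts about
Hermite polynomials that we use are \eqref{H_recurrence}, \eqref{Mehler} and
$H_m'=2mH_{m-1}$.

\section{Proofs}

Let $\tH_n(x):=\ii^{-n}H_n(\ii x)$. By \eqref{H_recurrence}, we have $\tH_0(x)=1$,
$\tH_1(x)=2x$ and
\begin{equation}\label{tH_recurrence}
\tH_n(x)=2x\tH_{n-1}(x)+2(n-1)\tH_{n-2}(x),\qquad n\geqslant 2.
\end{equation}
We also introduce the $n\times n$ tridiagonal determinant
\[
D_n(s,x):=\det\begin{bmatrix}
2x & 2 & & & \\
s-1 & 2x & 2 & & \\
 & s-2 & 2x & \ddots & \\
 & & \ddots & \ddots & 2\\
 & & & s-n+1 & 2x
\end{bmatrix},
\]
with $D_0(s,x):=1$ and $D_1(s,x)=2x$.

\begin{Lemma}\label{lemma1}
Let $n\geqslant 0$ and $x\in\C$.
\begin{itemize}\itemsep=0pt
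\item[$(i)$] The polynomial $s\mapsto D_n(s,x)$ has degree at most $n/2$. If $n$ is
even, its coefficient of $s^{n/2}$ is $(-2)^{n/2}$.
\item[$(ii)$] For $m=0,1,\dots,n$, we have $D_n(m,x)=H_m(x)\tH_{n-m}(x)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $n\geqslant 2$, expansion along the last row and along the first row gives
\begin{align}
D_n(s,x)&=2xD_{n-1}(s,x)-2(s-n+1)D_{n-2}(s,x),\label{last_row}\\
D_n(s,x)&=2xD_{n-1}(s-1,x)-2(s-1)D_{n-2}(s-2,x).\label{first_row}
\end{align}
Item (i) follows from \eqref{last_row} by induction. With $s=0$, formula
\eqref{last_row} is the recurrence \eqref{tH_recurrence}, so $D_n(0,x)=\tH_n(x)$.
With $s=n$, formula \eqref{first_row} is the recurrence \eqref{H_recurrence}, so
$D_n(n,x)=H_n(x)$. Finally, if $s=m$ and $0<m<n$, then the entry in position
$(m+1,m)$ is zero. The matrix is thus block triangular, and
$D_n(m,x)=D_m(m,x)D_{n-m}(0,x)=H_m(x)\tH_{n-m}(x)$.
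\end{proof}

\begin{Lemma}\label{lemma2}
Let $n\geqslant l$ and $x\in\C$. There is a polynomial $s\mapsto F_n(s,x)$ of degree
at most $(n+l)/2$ such that
\begin{equation}\label{F_values}
F_n(m,x)=H_{\bk,m}(x)\tH_{n-m}(x),\qquad m=0,1,\dots,n.
\end{equation}
If $n+l$ is even, its coefficient of $s^{(n+l)/2}$ is
$2^l(-2)^{(n-l)/2}H_{\bk}(x)$.
\end{Lemma}

\begin{proof}
Write $(s)_j:=s(s-1)\cdots(s-j+1)$, with $(s)_0:=1$. We expand $H_{\bk,m}$ along
its last column and use $H_m'=2mH_{m-1}$ to get
\[
H_{\bk,m}(x)=\sum_{j=0}^{l}p_j(x)H_m^{(j)}(x)
=\sum_{j=0}^{\min(l,m)}2^jp_j(x)\,(m)_j\,H_{m-j}(x),
\]
where the cofactors $p_j$ do not depend on $m$, and $p_l=H_{\bk}$. Define
\[
F_n(s,x):=\sum_{j=0}^{l}2^jp_j(x)\,(s)_j\,D_{n-j}(s-j,x).
\]
At $s=m\in\{0,1,\dots,n\}$ the terms with $j>m$ vanish, while for $j\leqslant m$
Lemma~\ref{lemma1}\,(ii) gives $D_{n-j}(m-j,x)=H_{m-j}(x)\tH_{n-m}(x)$. This proves
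\eqref{F_values}. By Lemma~\ref{lemma1}\,(i), the $j$-th term has degree at most
$j+(n-j)/2=(n+j)/2$. Hence only the term $j=l$ can contribute to $s^{(n+l)/2}$, and
when $n+l$ is even it contributes the stated coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $x,y\in\C$. Until the last step, all series are formal power series in~$z$.
Replacing $(x,y)$ by $(\ii x,\ii y)$ changes the sign of the exponent in
\eqref{Mehler}, so
\begin{equation}\label{reciprocal}
(1-z^2)\,E(z,x,y)\,E(z,\ii x,\ii y)=1.
\end{equation}
Define $S_n=S_n(x,y)$ by
\[
E(z,\ii x,\ii y)\,E_{\bk}(z,x,y)=\sum_{n\geqslant 0}S_nz^n,
\]
and put $S_{-1}=S_{-2}=0$. Since $H_r(\ii x)H_r(\ii y)=(-1)^r\tH_r(x)\tH_r(y)$,
multiplying the two series gives
\begin{equation}\label{S_n}
S_n=\frac{1}{2^{n+l}n!}\sum_{\substack{0\leqslant m\leqslant n\\ m\notin\bk}}
(-1)^{n-m}\binom{n}{m}
\frac{H_{\bk,m}(x)\tH_{n-m}(x)\;H_{\bk,m}(y)\tH_{n-m}(y)}{\pi(m)}.
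\end{equation}
In particular, each $S_n$ is a polynomial in $x$ and $y$. We claim that for
$n\geqslant k_l$
\begin{equation}\label{claim}
S_n=\begin{cases}
H_{\bk}(x)H_{\bk}(y) & \text{if $n+l$ is even},\\
0 & \text{if $n+l$ is odd}.
\end{cases}
\end{equation}

Let $n\geqslant k_l$. Then $n\geqslant l$, so Lemma~\ref{lemma2} applies, and every
$k_j$ lies in $\{0,1,\dots,n\}$. The Wronskian $H_{\bk,k_j}$ has two equal columns,
so \eqref{F_values} shows that $F_n(s,x)$ and $F_n(s,y)$ both vanish at $s=k_j$.
The zeros of $\pi$ are simple. Therefore
\[
P(s):=\frac{F_n(s,x)F_n(s,y)}{\pi(s)}
\]
is a polynomial, of degree at most $(n+l)-l=n$, which still vanishes at
$k_1,\dots,k_l$. We may thus restore the omitted terms in \eqref{S_n} and write
\[
2^{n+l}S_n=\frac{1}{n!}\sum_{m=0}^{n}(-1)^{n-m}\binom{n}{m}P(m).
\]
The sum is the $n$-th forward difference of $P$ at $0$. As $\deg P\leqslant n$, the
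right-hand side equals the coefficient of $s^n$ in $P$. By Lemma~\ref{lemma2}, this
coefficient is $2^{n+l}H_{\bk}(x)H_{\bk}(y)$ if $n+l$ is even. If $n+l$ is odd, it
is zero, because both factors in the numerator of $P$ then have degree at most
$(n+l-1)/2$. This proves \eqref{claim}.

Now set $Q_n^{\bk}:=S_n-S_{n-2}$. By \eqref{claim}, we have $Q_n^{\bk}=0$ for
$n\geqslant k_l+2$, and \eqref{reciprocal} gives
\[
E_{\bk}(z,x,y)=E(z,x,y)\,(1-z^2)\sum_{n\geqslant 0}S_nz^n
=E(z,x,y)\sum_{n=0}^{k_l+1}z^nQ_n^{\bk}(x,y)
\]
as formal power series. The right-hand side is the Taylor series of a function
analytic in the disc $|z|<1$. Hence the series \eqref{def_Ek} converges in this
disc, and \eqref{eqn_main} holds there.
\end{proof}

\begin{Remark}
As an illustration, take $\bk=(1)$. Formula \eqref{S_n} gives $S_0=-2$, $S_1=4xy$
and $S_2=0$, in agreement with \eqref{claim}. Thus
$E_{(1)}/E=-2+4xyz+2z^2$, which matches \cite[Proposition~1.5]{KY1}.
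\end{Remark}

\begin{Remark}
Both auxiliary families are well known. The $\tH_n$ are the conjugate Hermite
polynomials, used for instance in \cite{GGM2018}. The determinant $D_n(s,x)$ is the
associated Hermite polynomial $H_n(x;c)$ of Askey and Wimp \cite{AskeyWimp} with
$c=s-n$. Lemma~\ref{lemma1}\,(ii) is the usual splitting of a tridiagonal
determinant at a vanishing off-diagonal entry, and we claim no novelty for it.
\end{Remark}

\begin{proof}[Proof of Proposition~\ref{prop_sum}]
Since $Q_n^{\bk}=S_n-S_{n-2}$, the sum telescopes to $S_{k_l}+S_{k_l+1}$. By
\eqref{claim}, one of these two terms is $H_{\bk}(x)H_{\bk}(y)$ and the other is
zero.
\end{proof}

\end{document}
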